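\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\eop}{\hfill$\Box$}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title{Minimax testing from noisy Radon data:\\ a short proof of the sharp asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Ingster, Sapatinas and Suslina on the rate and sharp asymptotics for detecting a function from its noisy Radon transform. The proof uses two Gaussian integrals and one limit of Riemann sums. The same three formulas give their theorem on adaptive detection.
\end{abstract}

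\section{Introduction}

In tomography, an image is accessible only through noisy measurements of its integrals along lines. The detection problem asks how far the image must be from a reference image for the data to reveal the difference. Ingster, Sapatinas and Suslina \cite{ISS11} answered this question for the smoothness classes on which Cavalier and Tsybakov \cite{CT} had studied estimation. They found the limiting minimax error probabilities, the optimal tests and the cost of adaptation.

Their proof combines an evaluation of lattice sums with a general theorem on ellipsoids, for whose proof they refer to \cite{ISS12}. That theorem belongs to the theory of Ermakov and Ingster (see \cite{E}, \cite{IS} and, for later accounts, \cite{ILM}, \cite{JN}, \cite{MS}). Non-asymptotic methods (see, e.g., \cite{LLM}, \cite{SJ}) give separation rates, but not the sharp constant. We shorten both parts of the argument. The sharp lower bound is read off from the second moment of the likelihood ratio, using an idea from \cite{J}, \cite{BM} and \cite{MW}, and all the lattice sums come from one application of dominated convergence. No result on minimax testing is assumed.

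Section 2 describes the model and Section 3 fixes the optimality criteria. Section 4 states the results, of which Theorem \ref{T1} is the main one, and compares the proofs with the earlier ones. The Appendix contains the proofs in full.

\section{Formulation of the problem}

\subsection{The Radon transform}

For a square-integrable function $f$ on the unit disk, let ${\cal R}f(z,\varphi)$ be $\pi$ times its mean over the chord at distance $z\in[0,1]$ from the origin with normal direction $\varphi\in[0,2\pi)$. The operator ${\cal R}$ takes values in the $L^2$-space of the measure $2\pi^{-1}\sqrt{1-z^2}\,dz\,d\varphi$. Its singular value decomposition (see, e.g., \cite{CT}) is ${\cal R}e_\nu=\sigma_\nu^{-1}e'_\nu$. Here $\{e_\nu\}$ is the real orthonormal Zernike basis, $\{e_\nu'\}$ is an orthonormal system, and
\begin{equation}\label{sigma}
\sigma_\nu=\pi^{-1}(m+n-1)^{1/2},\qquad \nu=(m,n)\in\Gamma=\N^2,\quad \N=\{1,2,\ldots\}.
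\end{equation}
The indices in \cite{ISS11} are $j=m-1$ and $l=n-1$. Sums with no stated range run over $\Gamma$.

\subsection{The Gaussian model and the class of functions}

We observe ${\cal R}f$ in Gaussian white noise of level $\e>0$ on this $L^2$-space. If $f=\sum\theta_\nu e_\nu$, the coordinates of the observation along the $e'_\nu$ are
\begin{equation}\label{model}
y_\nu=\eta_\nu+\e\xi_\nu,\qquad \eta_\nu=\theta_\nu/\sigma_\nu,\qquad \nu\in\Gamma,
\end{equation}
with independent standard Gaussian $\xi_\nu$. Smoothness is expressed by $\sum a_\nu^2\theta_\nu^2\le1$, where
\begin{equation}\label{a}
a_\nu=a_\nu(p)=L^{-1}(mn)^p,\qquad p>0,\quad L>0.
\end{equation}
As in \cite{ISS11}, all the theorems are statements about the sequence model (\ref{model}).

\subsection{The aim}

After subtracting the reference image, we wish to tell $f=0$ from the smooth functions of norm at least $r_\e$, where $0<r_\e\to0$. Thus we test $\eta=0$ against $\eta\in\Theta_\e=\Theta(p,r_\e)$, where
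\begin{equation}\label{alt}
\Theta(p,r)=\Big\{\eta\in l^2:\ \sum a_\nu^2\sigma_\nu^2\eta_\nu^2\le1,\quad \sum\sigma_\nu^2\eta_\nu^2\ge r^2\Big\}.
\end{equation}
Limits refer to $\e\to0$ unless another variable is named. The signs $\sim$ and $\asymp$ mean that the ratio of the two sides tends to one, or stays between two positive constants, respectively.

\section{Detection in the sequence model: the minimax framework}

Write $P_\eta$ and $E_\eta$ for probability and expectation in (\ref{model}). A test $\psi=\psi(y)\in[0,1]$ has error probabilities $\alpha_\e(\psi)=E_0\psi$ and $\beta_\e(\Theta_\e,\psi)=\sup_{\eta\in\Theta_\e}E_\eta(1-\psi)$. For $\alpha\in(0,1)$, put
$$
\beta_\e(\Theta_\e,\alpha)=\inf_{\psi:\,\alpha_\e(\psi)\le\alpha}\beta_\e(\Theta_\e,\psi),\qquad
\gamma_\e(\Theta_\e)=\inf_\psi\{\alpha_\e(\psi)+\beta_\e(\Theta_\e,\psi)\}.
$$
Tests are {\em asymptotically minimax} for either criterion if they attain the infimum up to $o(1)$, with level at most $\alpha+o(1)$ in the first case. They are {\em consistent} if both error probabilities tend to zero. A family $r_\e^*$ is a {\em separation rate} if the pair $(\beta_\e(\Theta_\e,\alpha),\gamma_\e(\Theta_\e))$ tends to $(1-\alpha,1)$ when $r_\e/r^*_\e\to0$, and to $(0,0)$ when $r_\e/r_\e^*\to\infty$.

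Let $\Phi$ be the distribution function of $Z\sim{\cal N}(0,1)$ and let $H^{(\alpha)}=\Phi^{-1}(1-\alpha)$. The {\em sharp asymptotics} to be proved are
\begin{equation}\label{G}
\beta_\e(\Theta_\e,\alpha)=\Phi(H^{(\alpha)}-u_\e)+o(1),\qquad
\gamma_\e(\Theta_\e)=2\Phi(-u_\e/2)+o(1),
\end{equation}
where $u_\e=u_\e(p,r_\e)\ge0$ is defined by the extreme problem
\begin{equation}\label{ext}
u_\e^2(p,r)=\frac1{2\e^4}\inf_{\eta\in\Theta(p,r)}\sum\eta_\nu^4 .
\end{equation}
With the convention $\inf\emptyset=\infty$, this is a nondecreasing function of $r$.

\section{Minimax detection from tomographic data}

\subsection{A general result: a criterion for sharp asymptotics}

A nonzero, finitely supported sequence $v_\nu\ge0$ {\em generates} the weights and the statistic
\begin{equation}\label{stat}
w_\nu=\frac{v_\nu}{\sqrt{2\sum v_\nu^2}},\qquad w_0=\max_\nu w_\nu,\qquad
t=\sum w_\nu\big((y_\nu/\e)^2-1\big).
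\end{equation}
Note that $\sum w_\nu^2=1/2$. We denote the mean of the statistic by $h(\eta)=E_\eta t=\e^{-2}\sum w_\nu\eta_\nu^2$.

\begin{theorem}\label{T0}
For each small $\e$, let $\tilde\eta\in\Theta_\e$ have finite support, let $t$ be generated by $\{\tilde\eta_\nu^2\}$, and put $\psi_{\e,H}=\one_{\{t>H\}}$. Assume that
\begin{equation}\label{crit}
w_0\to0\qquad\text{and}\qquad h(\eta)\ge h(\tilde\eta)\quad\text{for all }\eta\in\Theta_\e .
\end{equation}

(a) Up to signs, $\tilde\eta$ is the unique minimizer in (\ref{ext}), and $u_\e=h(\tilde\eta)$.

(b) The relations (\ref{G}) hold, and $\psi_{\e,H^{(\alpha)}}$ and $\psi_{\e,u_\e/2}$ are asymptotically minimax for the respective criteria. If $u_\e\to\infty$ and $H_\e\sim cu_\e$ with $c\in(0,1)$, then the tests $\psi_{\e,H_\e}$ are consistent.
\end{theorem}

\begin{remark}
{\rm The conclusions, the tests and the random-sign prior used below are classical \cite{E}, \cite{IS}. In \cite{ISS12} and \cite{ILM}, the second moment of the likelihood ratio gives only a coarse lower bound. The sharp one comes from a stochastic expansion of the log-likelihood ratio, and the upper bound is a separate argument. Here no such expansion is needed. One Laplace transform gives the upper bounds, and it also shows that a function of $t$ accounts for the whole second moment, which forces the sharp lower bound. This use of a matching second moment is the principle of Janson's method \cite{J} and of its Gaussian form in \cite{BM}. Moitra and Wein \cite{MW} use the same principle to deduce that a given test is optimal.}
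\end{remark}

\subsection{Rate and sharp asymptotics for the Radon transform}

The following is the main theorem of \cite{ISS11} (Theorem 4.2 there).

\begin{theorem}\label{T1}
In the model (\ref{model}), let the alternative be $\Theta(p,r_\e)$, with $r_\e\to0$ and with the sequences (\ref{sigma}) and (\ref{a}). Put $B=\sum_{k\ge1}k^{-3}=1.20205\ldots$

(a) The relations (\ref{G}) hold, and
\begin{equation}\label{u}
u_\e^2\sim C(p)\,\e^{-4}r_\e^{4+3/p},\qquad
C(p)=\pi^4L^{-3/p}\,\frac{2p+3}{2B}\Big(\frac3{4p+3}\Big)^{1+3/(2p)} .
\end{equation}
The equivalence (\ref{u}) is uniform for $p$ in compact subsets of $(0,\infty)$.

(b) The minimizer in (\ref{ext}) is $\tilde\eta_\nu^2=z_0^2\sigma_\nu^2(1-Aa_\nu^2)_+$, where $z_0>0$, $A\sim3r_\e^2/(4p+3)$ and $x_+=\max(x,0)$. The tests $\psi_{\e,H}$ that it generates have all the properties in Theorem \ref{T0}(b).

(c) The family $r_\e^*=\e^{4p/(4p+3)}$ is a separation rate.
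\end{theorem}

\begin{remark}
{\rm In \cite{ISS11}, a counting function is expanded by the hyperbola method into six sums, which are estimated in turn. The sums that determine $u_\e$ are then recovered by Stieltjes integration by parts. Proposition \ref{P} replaces these steps. The form of $\tilde\eta$ and the notation $J_i$ are taken from \cite{ISS11}. We verify optimality by the weak-duality inequality (\ref{dual}), a standard device. It settles the extreme problem and the worst case for the test together, so no maximin argument as in \cite{ISS12} or \cite{CD} is required.}
\end{remark}

\subsection{Adaptivity and rate optimality for the Radon transform}

Now let $p$ be unknown in $\Sigma=[p_{\min},p_{\max}]$, where $0<p_{\min}<p_{\max}<\infty$. Given radii $r_\e(p)>0$, put
$$
\Theta_\e(\Sigma)=\bigcup_{p\in\Sigma}\Theta(p,r_\e(p)),\qquad u_\e(p)=u_\e(p,r_\e(p)).
$$
Let $\ell=\log\log\e^{-1}$, $\tau=\e\ell^{1/4}$ and $\phi(p)=4/(4p+3)$. For $D>0$, define
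$$
r_\e^{ad}(p)=\tau^{p\phi(p)},\qquad M_D(p)=\big(D^2/C(p)\big)^{p/(4p+3)},\qquad \rho_D(p)=M_D(p)\,r_\e^{ad}(p).
$$
By (\ref{u}), these radii satisfy
\begin{equation}\label{rho}
u_\e(p,\rho_D(p))\sim D\sqrt\ell\qquad\text{uniformly in }p\in\Sigma .
\end{equation}

We use the test of \cite{ISS11}, tuned to the boundary radii $\rho_D$ as in the proof given there. Take $K\asymp\ell\log\e^{-1}$ and $p_{\max}=p_0>\dots>p_K=p_{\min}$ with the $\phi(p_k)$ equally spaced. Let $c_k\sim2/\rho_D(p_k)$ uniformly in $k$, let $t_k$ be generated by $v_\nu=\sigma_\nu^2\one_{\{a_\nu(p_k)\le c_k\}}$, and set
$$
\psi_\e^{ad}=\one_{\{\max_{0\le k\le K}t_k>H_\e\}},\qquad H_\e=2\sqrt{\log K}.
$$
The next result is Theorem 4.3 of \cite{ISS11}.

\begin{theorem}\label{T2}
There are constants $0<d\le D<\infty$, depending only on $\Sigma$ and $L$, with the following properties.

(a) (lower bounds) If $\limsup_{\e\to0}\sup_{p\in\Sigma}u_\e(p)/\sqrt\ell\le d$, then $\gamma_\e(\Theta_\e(\Sigma))\to1$.

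(b) (upper bounds) We have $\alpha_\e(\psi_\e^{ad})\to0$. If $\liminf_{\e\to0}\inf_{p\in\Sigma}u_\e(p)/\sqrt\ell>D$, then also $\beta_\e(\Theta_\e(\Sigma),\psi^{ad}_\e)\to0$.

(c) (adaptive rates) The boundary for adaptive detection is therefore $u_\e(p)\asymp\sqrt{\log\log\e^{-1}}$, which corresponds to the radii $r_\e^{ad}(p)=\big(\e(\log\log\e^{-1})^{1/4}\big)^{4p/(4p+3)}$.
\end{theorem}

\begin{remark}
{\rm Part (a) extends by inclusion to any set $\Sigma$ that contains an interval. Mixing over scales in (a) and the union bound in (b) go back to Spokoiny \cite{S}, and our proof of (b) follows the plan of \cite{ISS11}. In (a), constant signals on dyadic blocks of the single row $m=1$ replace the weighted priors on two-dimensional shells used in \cite{ISS11}.}
\end{remark}

\section{Appendix: Proofs}

\subsection{\em Proof of Theorem \ref{T0}}

We begin with the two Gaussian integrals. If $X\sim{\cal N}(\mu,1)$ and $|c|\le1/4$, then
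$$
\log Ee^{c(X^2-1)}=-c-\tfrac12\log(1-2c)+\frac{c\mu^2}{1-2c}=c^2+c\mu^2+O(|c|^3+c^2\mu^2).
$$
Take $c=sw_\nu$ and sum over $\nu$. For every statistic (\ref{stat}) and every $\eta$, we get
\begin{equation}\label{lap}
\log E_\eta e^{st}=s^2/2+sh(\eta)+O\big(w_0s^2(|s|+h(\eta))\big),\qquad |s|w_0\le1/4,
\end{equation}
with an absolute implied constant.

Next, for a finitely supported $\eta$, give the coordinates of $\eta$ independent uniform signs. The resulting mixture has density $\Lambda_\eta=\prod e^{-\eta_\nu^2/(2\e^2)}\cosh(\eta_\nu y_\nu/\e^2)$ with respect to $P_0$. Since $E\cosh^2(\mu Z)=(1+e^{2\mu^2})/2$ and $\cosh x\le e^{x^2/2}$,
\begin{equation}\label{sec}
E_0\Lambda_\eta^2=\prod\cosh(\eta_\nu^2/\e^2)\le\exp\Big(\frac1{2\e^4}\sum\eta_\nu^4\Big).
\end{equation}

{\em The extreme problem.} For $\eta\in\Theta_\e$, condition (\ref{crit}) and the Cauchy--Schwarz inequality give
$$
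h(\tilde\eta)^2\le h(\eta)^2\le\frac1{2\e^4}\sum\eta_\nu^4 .
$$
Equality holds throughout exactly when $\eta_\nu^2=\tilde\eta_\nu^2$ for all $\nu$. This proves (a). For (b), we may pass to subsequences and assume that $u_\e\to u\in[0,\infty]$.

\medskip
{\em Upper bounds.} Let $H_\e$ be any of the thresholds in (b). Convergence of moment generating functions in a neighbourhood of zero to that of a given law implies convergence in distribution to that law \cite{C}. Hence (\ref{lap}) gives $t\Rightarrow Z$ under $P_0$.

Take any $\eta_\e\in\Theta_\e$, and pass to a further subsequence on which $h(\eta_\e)\to h_*\in[u,\infty]$. If $h_*<\infty$, then (\ref{lap}) gives $t\Rightarrow Z+h_*$ under $P_{\eta_\e}$. If $h_*=\infty$, we use Markov's inequality and (\ref{lap}) with $s=-1$: uniformly in $\eta$ and $H$,
\begin{equation}\label{cher}
P_\eta(t\le H)\le e^HE_\eta e^{-t}\le\exp\{H+1-(1-o(1))h(\eta)\}.
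\end{equation}
In this case $\limsup H_\e/h(\eta_\e)<1$, so $P_{\eta_\e}(t\le H_\e)\to0$. As $\eta_\e$ was arbitrary,
$$
\alpha_\e(\psi_{\e,H_\e})=\Phi(-H_\e)+o(1),\qquad
\beta_\e(\Theta_\e,\psi_{\e,H_\e})\le\Phi(H_\e-u_\e)+o(1).
$$
This gives consistency and the upper bounds in (\ref{G}). To make the level of $\psi_{\e,H^{(\alpha)}}$ at most $\alpha$, multiply the test by a factor $1-o(1)$, which changes its type II error by $o(1)$.

\medskip
{\em Lower bounds.} These are trivial if $u=\infty$. Otherwise, put $\Lambda=\Lambda_{\tilde\eta}$ and $g(x)=e^{ux-u^2/2}$. The law of $t$ does not depend on the signs of the signal, so $E_0[\Lambda g(t)]=E_{\tilde\eta}g(t)$. By (\ref{sec}), and by (\ref{lap}) with $s=u$ and $s=2u$,
$$
E_0\big(\Lambda-g(t)\big)^2=E_0\Lambda^2-2E_{\tilde\eta}g(t)+E_0g(t)^2\le e^{u^2}-2e^{u^2}+e^{u^2}+o(1)=o(1).
$$
Thus $\Lambda\Rightarrow g(Z)$ under $P_0$. The set $\Theta_\e$ is invariant under changes of sign, so for every test $\psi$ and every $\lambda>0$,
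\begin{equation}\label{bayes}
\lambda\alpha_\e(\psi)+\beta_\e(\Theta_\e,\psi)\ge E_0[\lambda\psi+\Lambda(1-\psi)]\ge E_0\min(\lambda,\Lambda).
\end{equation}
For $\lambda=g(H)$, the right-hand side tends to
$$
E\min(g(H),g(Z))=\lambda\Phi(-H)+\Phi(H-u).
$$
The choice $H=H^{(\alpha)}$ gives $\beta_\e(\Theta_\e,\psi)\ge\Phi(H^{(\alpha)}-u)+o(1)$ whenever $\alpha_\e(\psi)\le\alpha+o(1)$. The choice $H=u/2$ gives $\lambda=1$ and $\gamma_\e(\Theta_\e)\ge2\Phi(-u/2)+o(1)$. \eop

\subsection{\em Proof of Theorem \ref{T1}}

\begin{proposition}\label{P}
Let $b=2B/\pi^4$. As $N\to\infty$, uniformly for $q$ in any compact subset of $C[0,1]$,
$$
N^{-3}\sum_{mn\le N}\sigma_\nu^4\,q(mn/N)\to b\int_0^1x^2q(x)\,dx .
$$
\end{proposition}
{\bf Proof.} Group the terms according to $k=\min(m,n)$. The $k$th group has at most $2N/k$ terms, each with $m+n-1\le2N/k$. Its contribution to the left-hand side is therefore at most $8\pi^{-4}k^{-3}\max|q|$ in absolute value. For fixed $k$, with $x_n=kn/N$, this contribution is
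$$
\frac2{\pi^4k^3}\sum_{k\le n\le N/k}\Big(x_n+\frac{k(k-1)}N\Big)^2q(x_n)\,\frac kN+O(N^{-3})
\ \longrightarrow\ \frac2{\pi^4k^3}\int_0^1x^2q(x)\,dx,
$$
by convergence of Riemann sums. The $O(N^{-3})$ corrects for counting $(k,k)$ twice. Now sum over $k$ by dominated convergence. The left-hand sides are linear functionals of $q$ of norm at most $4b$, so the convergence is uniform on compact sets. \eop

\medskip
For small $A>0$, put $v_\nu=\sigma_\nu^2(1-Aa_\nu^2)_+$ and $N=(L^2/A)^{1/(2p)}$, so that $Aa_\nu^2=(mn/N)^{2p}$. Apply the proposition to $q=1-x^{2p}$ and $q=x^{2p}(1-x^{2p})$. As $A\to0$,
\begin{align*}
J_1&=\sum\sigma_\nu^2v_\nu\sim\frac{2p\,bN^3}{3(2p+3)},\qquad\quad
J_2=A\sum a_\nu^2\sigma_\nu^2v_\nu\sim\frac{2p\,bN^3}{(2p+3)(4p+3)},\\
J_0&=\sum v_\nu^2=J_1-J_2\sim\frac{8p^2\,bN^3}{3(2p+3)(4p+3)} .
\end{align*}
The map $p\mapsto x^{2p}$ is continuous from $(0,\infty)$ to $C[0,1]$. Hence these equivalences, and those derived from them below, are uniform for $p$ in compact sets.

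The function $AJ_1/J_2$ is continuous for small $A>0$ and is equivalent to $A(4p+3)/3$. By the intermediate value theorem, for small $\e$ it equals $r_\e^2$ at some $A\sim3r_\e^2/(4p+3)$. Fix this $A$ and put $\tilde\eta_\nu^2=z_0^2v_\nu$ with $z_0^2=A/J_2$. Then $\tilde\eta$ satisfies both constraints in (\ref{alt}) with equality, and it generates the weights $w_\nu=v_\nu/\sqrt{2J_0}$.

We check (\ref{crit}). Since $m+n-1\le mn\le N$ on the support of $v$, we have $w_0=O(N^{-1/2})\to0$. For every $\eta\in\Theta_\e$,
\begin{equation}\label{dual}
\sum v_\nu\eta_\nu^2\ \ge\ \sum\sigma_\nu^2(1-Aa_\nu^2)\eta_\nu^2\ \ge\ r_\e^2-A,
\end{equation}
and both inequalities are equalities at $\eta=\tilde\eta$. Thus Theorem \ref{T0} applies. It gives (\ref{G}), part (b), and
$$
u_\e^2=h(\tilde\eta)^2=\frac{(r_\e^2-A)^2}{2\e^4J_0}\sim\frac{r_\e^4}{\e^4}\cdot\frac{3(2p+3)}{(4p+3)\,bN^3}.
$$
Substituting $N^{-3}=L^{-3/p}A^{3/(2p)}$ yields (\ref{u}). Finally, $u_\e^2\sim C(p)(r_\e/r_\e^*)^{4+3/p}$, so (c) follows from (\ref{G}). \eop

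\subsection{\em Proof of Theorem \ref{T2}}

Put $N(p)=\tau^{-\phi(p)}$, so that
\begin{equation}\label{bal}
r_\e^{ad}(p)=N(p)^{-p}=\tau N(p)^{3/4}.
\end{equation}
Note that, uniformly on $\Sigma$, $M_D(p)\to0$ as $D\to0$ and $M_D(p)\to\infty$ as $D\to\infty$.

\medskip
{\em Lower bounds.} Let $\kappa=2^{-p_{\max}-1}\min(1,\pi L)$, and choose $d$ with $M_{2d}\le\kappa/\pi$ on $\Sigma$. By (\ref{rho}) and the monotonicity of $u_\e(p,\cdot)$, the hypothesis of (a) implies that, for small $\e$, $r_\e(p)\le\kappa r_\e^{ad}(p)/\pi$ for all $p\in\Sigma$.

Let ${\cal D}$ be the set of powers of two in $[N(p_{\max}),N(p_{\min})]$, so that $|{\cal D}|\asymp\log\e^{-1}$. Each $N\in{\cal D}$ equals $N(p)$ for some $p\in\Sigma$. Define $\eta=\eta^{(N)}$ to be $\kappa\tau N^{-1/4}$ at the points $(1,n)$ with $N<n\le2N$, and zero elsewhere. At these points $\sigma_\nu^2=n/\pi^2$, so (\ref{bal}) gives
$$
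\sum\sigma_\nu^2\eta_\nu^2\ge\Big(\frac{\kappa r_\e^{ad}(p)}\pi\Big)^2,\qquad
\sum a_\nu^2\sigma_\nu^2\eta_\nu^2\le\frac{2^{2p+1}\kappa^2}{\pi^2L^2}\le1,\qquad
\frac1{2\e^4}\sum\eta_\nu^4=\frac{\kappa^4\ell}2\le\frac\ell2 .
$$
Hence $\eta^{(N)}$, with any signs, belongs to $\Theta_\e(\Sigma)$. The supports are disjoint, so the variables $\Lambda_{\eta^{(N)}}$, $N\in{\cal D}$, are independent under $P_0$, and each has mean one. By (\ref{sec}), their average $\bar\Lambda$ satisfies
$$
E_0(\bar\Lambda-1)^2\le e^{\ell/2}/|{\cal D}|\asymp(\log\e^{-1})^{-1/2}\to0 .
$$
As in (\ref{bayes}), $\gamma_\e(\Theta_\e(\Sigma))\ge E_0\min(1,\bar\Lambda)\to1$.

\medskip
{\em Upper bounds.} Choose $D\ge d$ so that $M_D\ge2L$ and $M_D^2\ge20\sqrt b$ on $\Sigma$. All estimates below are uniform in $k$, $p$ and $\eta$. The statistic $t_k$ uses the indices with
$$
mn\le N_k:=(Lc_k)^{1/p_k}\sim\big(2L/M_D(p_k)\big)^{1/p_k}N(p_k).
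$$
By Proposition \ref{P}, $V_k=\sum_{mn\le N_k}\sigma_\nu^4\sim bN_k^3$. The largest weight of $t_k$ is therefore $O(N_k^{-1/2})$, which is $O(\e^\delta)$ for some $\delta>0$. Since $H_\e\sim2\sqrt\ell$, we may use (\ref{lap}) with $s=H_\e$ to obtain
$$
\alpha_\e(\psi_\e^{ad})\le\sum_{k=0}^Ke^{-H_\e^2}E_0e^{H_\e t_k}=(K+1)e^{-H_\e^2/2+o(1)}=O(1/K)\to0 .
$$

By (\ref{rho}) and monotonicity, the hypothesis of (b) implies that, for small $\e$, every $\eta\in\Theta_\e(\Sigma)$ lies in $\Theta(p,\rho_D(p))$ for some $p\in\Sigma$. Choose $k$ with $|\phi(p_k)-\phi(p)|=O(1/K)$. As $\log\tau^{-1}=o(K)$, we have $N(p_k)\sim N(p)$. By continuity of $M_D$, it follows that $N_k\sim(2L/\rho_D(p))^{1/p}\le N(p)$. Thus, for small $\e$,
$$
\sum_{mn\le N_k}\sigma_\nu^2\eta_\nu^2\ge\rho_D^2(p)-L^2N_k^{-2p}\ge\tfrac12\rho_D^2(p),\qquad V_k\le2bN(p)^3 .
$$
Together with (\ref{bal}), this gives
$$
E_\eta t_k\ge\frac{\rho_D^2(p)}{2\e^2\sqrt{2V_k}}\ge\frac{M_D^2(p)\sqrt\ell}{4\sqrt b}\ge5\sqrt\ell .
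$$
Now (\ref{cher}), applied to $t_k$, yields $E_\eta(1-\psi_\e^{ad})\le P_\eta(t_k\le H_\e)\le e^{-(3-o(1))\sqrt\ell}\to0$. This proves (b). Part (c) restates (a) and (b) by means of (\ref{rho}). \eop

\end{document}
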